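# Exact free energies from metadynamics with finite steps and noisy forces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laio and Parrinello proposed to fill the minima of a free energy surface with Gaussian hills along a walk guided by noisy force estimates, and argued heuristically that the hills reproduce the surface. We give a version of their coarse-grained dynamics for which this is a theorem, at constant deposition rate, with steps of finite length and in any dimension. The stationary error is exactly Gaussian and centred, and its law does not depend on the force noise. Starting from an empty bias, the time-averaged bias converges uniformly and almost surely to minus the free energy for every smooth surface, on a torus or in a convex region. For surfaces that the hills resolve, the error after $N$ force evaluations is $N^{-1/2}$ up to logarithms, and the escape time from a well is at most linear in its depth.

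---

Free energy barriers limit what a molecular simulation can sample, and history-dependent biases [1] are a standard remedy. In the metadynamics of Laio and Parrinello [2], a walker takes finite steps in the space of collective variables, guided by forces from short constrained simulations, and leaves a Gaussian hill at each step. They asserted that the hills converge to minus the free energy $F$, that noise in the forces heals itself, and that filling a well takes of order $\delta^{-n}$ hills of width $\delta$ in $n$ dimensions. The first claim cannot hold literally. In one dimension their walker stays on a lattice of spacing $\delta$. On a circle whose length is a multiple of $\delta$, the component of the bias at wave number $2\pi/\delta$ therefore grows linearly in time.

Later theory has treated idealized models. Bussi, Laio and Parrinello [3] found the stationary law of an overdamped diffusion driven by the exact force. Convergence of the time-averaged bias was proved for that model when the hills have finitely many Fourier modes and $F$ lies in their span, and also for a walk on a finite one-dimensional lattice [4,5]. With infinitely many modes an invariant measure is known, but ergodicity was left open [5,6]. Well-tempered schemes converge by letting the hills vanish [7]. Badanin and Rogacheva [8] recently treated Gaussian hills in one dimension, in the deterministic limit of instantaneous equilibrium. They found convergence on a circle and divergence on an interval.

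Here we return to the original setting and take none of these limits. We change the rule that selects the steps, and prove precise forms of all three claims, with explicit finite-time bounds. Two known ideas are combined. The stationary law of a self-repelling lattice walk depends only on the odd part of its jump rates [9], and a rate that is linear in an estimate is insensitive to the noise of that estimate [10,11].

## I. Methodology

The collective variables range over a compact set $\Omega$ with a probability measure $m$ of full support. Trial steps are drawn from an $m$-reversible Markov kernel $P(x,dy)$ with $P(x,\{x\})=0$. We write $A=1-P$ and $\Delta g=g(y)-g(x)$. The supremum norm is $\|\cdot\|$, and $\omega(g)$ is the largest value of $|\Delta g|$ over admissible steps. With $\langle f,g\rangle=m(fg)$ and $[\![\varphi]\!]=\iint\varphi(x,y)\,m(dx)P(x,dy)$, we have $\frac12[\![\Delta f\,\Delta g]\!]=\langle f,Ag\rangle$.

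We make two assumptions, which are verified for Gaussian hills in Sec. II.

**(H1)** The number $\tau=\sum_{l\ge0}\sup_x\|P^l(x,\cdot)-m\|_{TV}$ is finite, the norm being dual to $\|\cdot\|$.

Then $\tau\geq1$, and for bounded $X$ the series $w=\sum_lP^l(X-m(X))$ satisfies
$$Aw=X-m(X),\qquad \|w\|\le\tau\|X\|.\tag{1}$$

**(H2)** There is an orthonormal basis $e_0=1,e_1,\dots$ of continuous functions with $Ae_j=\lambda_je_j$. The hill centred at $x$ is $K(z,x)=\sum_j\kappa_je_j(z)e_j(x)$, with $\kappa_j\ge0$. For the deposition rate $\gamma>0$, the following tails are finite:
$$\rho_J=\sum_{j>J}\sigma_j\|e_j\|,\qquad \sigma_j^2=\gamma\kappa_j/\lambda_j .$$

By (1), $1/\tau\le\lambda_j\le2$ for $j\ge1$. Additive constants play no role, so we give the continuous function $F$ mean zero and drop the term $j=0$ from $K$. Put $\bar K=\sup|K|$ and $g_j=\langle g,e_j\rangle$. Let $G$ be the law of the continuous Gaussian field $\sum_{j\ge1}\sigma_j\xi_je_j$, with $\xi_j$ independent standard normal variables. Its Cameron–Martin norm is $\|g\|_H/\sqrt\gamma$, where
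$$\|g\|_H^2=\sum_{j\ge1}\lambda_jg_j^2/\kappa_j .$$

**Forces.** Given a step from $x$ to $y$, run a constrained simulation at a uniformly chosen point of the segment joining them. If $\hat f$ is the estimated mean force there, $Z=-(y-x)\cdot\hat f$ estimates $\Delta F$. We assume only that
$$|Z|\le B,\qquad \omega(F)\le B,\qquad \big|\,E[Z\mid\text{past},x,y]-\Delta F\,\big|\le b .\tag{2}$$
The noise may be skewed and may depend on position. The systematic error $b$ allows for incomplete equilibration.

**Dynamics.** The bias grows at a constant rate at the position $s_t$ of the walker:
$$V_t=V_0+\gamma\int_0^tK(\cdot,s_{t'})\,dt'.\tag{3}$$
Each visited point thus receives one hill, of height proportional to the waiting time. The error is $h_t=V_t+F$, and $\bar V_T,\bar h_T$ denote time averages over $[0,T]$.

The walker jumps from $x$ to $dy$ at rate $r(x,y)P(x,dy)$. We call the rule *balanced* if
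$$r(x,y)=a(x,y)-\tfrac12\Delta h\ \ge0,\qquad a(x,y)=a(y,x),\tag{4}$$
where $a$ may depend on $h$ and is at most a constant times $1+\|h\|$. Two such rules can be run without knowing $F$.

*The downhill rule* takes a step at rate $(-\Delta V-Z)_+$, with a fresh $Z$ for each trial. It can be simulated by thinning, since $|Z|\le B$. Suppose that $b=0$, and that the law of $Z$ depends only on the step and is reflected when the step is reversed. Then (4) holds with $a=\frac12E|\Delta V+Z|$. This is the analogue of the steepest descent in Ref. [2].

*The linear rule* uses two clocks:

- At rate $2B$, draw $y$ from $P(s,\cdot)$, evaluate $Z$, and move with probability $\frac12-Z/(4B)$.
- In addition, jump at rate $[\omega(V)-\frac12\Delta V]\,P(s,dy)$. This needs no force evaluation.

If $b=0$, the total rate is (4) with $a=B+\omega(V)$, even when the law of $Z$ depends on the past. The noise then has no effect on the law of the trajectory. The expected number of force evaluations up to time $T$ is $N=2BT$.

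**Theorem 1 (exactness).** *Consider any balanced rule and any $\gamma>0$.*

*(a) The law $m\otimes G$ is stationary for $(s_t,h_t)$. The time-reversed process removes hills and jumps with rates $r^*(x,y)=r(y,x)$.*

*(b) Suppose that $a>0$ almost everywhere and $\|F\|_H<\infty$. If $s_0$ has a density and $V_0$ is drawn independently from $G$, then $\bar V_T\to-F$ uniformly, almost surely.*

*Proof.* (a) As reference path law take the stationary chain that jumps according to $P$ at unit rate. It is reversible. Given $h_0$, the rates are bounded on $[0,T]$, and the path of a walker started from $m$ has density
$$\prod_{\rm jumps}r(s_{t-},s_t)\ \exp\int_0^T\Big[1-\int P(s_t,dy)\,a-\tfrac12Ah_t(s_t)\Big]dt .$$
Fix the path and change variable from $h_0$ to $h_T=h_0+\gamma\int_0^T K(\cdot,s_t)dt$. Under $G$, the covariance of $h(z)$ and $Ah(x)$ is $\gamma K(z,x)$. The Cameron–Martin formula therefore gives the factor
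$$\exp\Big[\int_0^TAh_T(s_t)\,dt-\frac\gamma2\int_0^T\!\!\int_0^T(AK)(s_t,s_{t'})\,dt\,dt'\Big]=\exp\int_0^TAh_t(s_t)\,dt ,$$
where we used the symmetry of $AK$. This factor reverses the sign of $\frac12Ah_t$ in the density.

Now $\int P(x,dy)\,a-\frac12Ah(x)=\int P(x,dy)\,r(y,x)$. Read backwards in time, the new density is thus that of the process with rates $r^*$ started from $m\otimes G$. This proves (a).

(b) Let $\mathsf P$ be the stationary law. We use the forward–backward martingale method [12]. For $\varphi(x,y;h)$ antisymmetric in $x,y$, set
$$M^\varphi=\sum_{\rm jumps}\varphi(s_{t-},s_t)-\int_0^T\!\!\int P(s_t,dy)\,r\varphi\,dt ,$$
and let $M_*^\varphi$ be the same martingale for the reversed process. The jump sums cancel and $r+r^*=2a$. Hence, with $\operatorname{div}\varphi(x)=\int P(x,dy)\,a\varphi$,
$$M^\varphi+M^\varphi_*=-2\int_0^T\operatorname{div}\varphi(s_t)\,dt,\qquad E(M^\varphi)^2=E(M_*^\varphi)^2=T\,E[\![a\varphi^2]\!].\tag{5}$$
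For bounded $\varphi$, the time average of $\operatorname{div}\varphi$ therefore tends to zero in $L^2$.

These functions are dense among the $X\in L^1(m\otimes G)$ with $m(X(\cdot,h))=0$. To see this, let a bounded $\Phi(x,h)$ annihilate all of them. Taking $\varphi=\Delta\Phi$ gives $E[\![a(\Delta\Phi)^2]\!]=0$. Then $P\Phi=\Phi$, so $\Phi$ does not depend on $x$ and annihilates every such $X$. Density follows from the Hahn–Banach theorem. Time averaging is a contraction in $L^1$, so the time average of $X-m(X)$ tends to zero in $L^1$ for every integrable $X$.

Take $X(x)=\int P(x,dy)\,r\,\Delta e_j$. Then
$$\int_0^TX\,dt=e_j(s_T)-e_j(s_0)-M^{\Delta e_j},\qquad m(X)=-\lambda_jh_j .\tag{6}$$
The first expression is $O(\sqrt T)$ in $L^2$, so every coefficient of $\bar h_T$ tends to zero in $L^1$. By the ergodic theorem in $C(\Omega)$, $\bar h_T$ converges uniformly almost surely, and its limit must vanish. Finally, the law of $V_0+F$ is absolutely continuous with respect to $G$, because $\|F\|_H<\infty$. ∎

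The stationary variance of the error in mode $j$ is thus $\gamma\kappa_j/\lambda_j$, whatever the noise. For the downhill rule with exact forces, the mean jump rate is proportional to $\sqrt\gamma$, and hence so is the mean height $W$ deposited per step. The stationary error is then proportional to $W$. For the diffusion of Ref. [3] it is proportional to $\sqrt W$.

**Starting from an empty bias.** From now on we use the linear rule with $V_0=0$, allow $b>0$, and draw $s_0$ from a density $p_0\in L^2(m)$, which may be concentrated in one well. For $\varepsilon>0$ define
$$\Psi(\varepsilon)=-\log G\{h:\|h-F\|\le\varepsilon\},\qquad S=\log m(p_0^2)+\Psi(\varepsilon)+\frac{N(6\varepsilon+b)^2}{4B^2}.$$
Small-ball exponents of this kind are familiar from Bayesian statistics [13]. For any $F^*$ of mean zero, any $\varepsilon_0>0$ and any $J$ with $\rho_J\le\varepsilon_0/4$,
$$\Psi(\varepsilon_0+\|F-F^*\|)\le\frac{\|F^*\|_H^2}{2\gamma}+1+J\log\Big(3+\frac{5J\rho_0}{\varepsilon_0}\Big).\tag{7}$$
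Indeed, shifting a centred ball by $F^*$ reduces its measure by at most the factor $e^{-\|F^*\|_H^2/2\gamma}$, by Cameron–Martin and symmetry. The modes above $J$ contribute at most $\varepsilon_0/2$ to the norm with probability at least $\frac12$, by Markov's inequality. Independently, each lower mode contributes at most $\varepsilon_0/2J$ with probability at least $(3+5J\rho_0/\varepsilon_0)^{-1}$.

**Lemma 1.** *There is a random function $\zeta$, independent of the run and with $\|\zeta\|\le\varepsilon$, such that the law $\mathsf Q$ of $(s_t,V_t+F+\zeta)_{t\le T}$ satisfies*
$$\mathsf Q(\mathcal E)^2\le e^S\,\mathsf P(\mathcal E)$$
*for every event $\mathcal E$. Here $\mathsf P$ is the stationary law of the linear rule with $b=0$.*

*Proof.* Draw $F+\zeta$ from $G$ conditioned on $\|\zeta\|\le\varepsilon$. The initial likelihood ratio then has second moment $m(p_0^2)e^{\Psi(\varepsilon)}$.

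Along a given path, $\mathsf P$ uses the bias $V_t+\zeta$, and its rate $r$ is at least $B/2$. The actual rate $r'$, conditioned on the past of the path, satisfies
$$|r'-r|\le\tfrac32\omega(\zeta)+\tfrac12b\le\tfrac12(6\varepsilon+b).$$
The square of the path likelihood ratio equals $\exp\int\!\!\int P\,(r'-r)^2/r\,dt$ times the likelihood ratio for the rates $r'^2/r$. The latter has mean at most one. The second moment is therefore at most $\exp[T(6\varepsilon+b)^2/2B]$. The Cauchy–Schwarz inequality concludes the proof. ∎

**Theorem 2 (escape).** *Let $g$ be a finite combination of the $e_j$, $j\ge1$, with $g\ge1$ on a set $D$. Put $\|g\|_*^2=\sum_jg_j^2/(\kappa_j\lambda_j)$. Then*
$$\Pr\{s_t\in D\text{ for all }t\le T\}\le\exp\Big(\frac S2-\frac{\gamma T^2}{16\|g\|_*^2}\Big).$$

*Proof.* The functional $\ell(h)=\sum_jg_jh_j/\kappa_j$ grows at rate $\gamma g(s_t)$. Staying in $D$ thus forces $\ell(h_T)\ge\gamma T/2$ or $\ell(h_0)\le-\gamma T/2$. Under $\mathsf P$, both variables are centred Gaussians of variance $\gamma\|g\|_*^2$. The event therefore has $\mathsf P$-probability at most $\exp(-\gamma T^2/8\|g\|_*^2)$. Apply Lemma 1. ∎

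**Theorem 3 (finite-time error).** *For $J\ge1$, $\varepsilon>0$ and $0<\alpha<1$, put*
$$\chi=\tau\sum_{j=1}^J\frac{\|e_j\|^2}{\lambda_j},\qquad u=S+\log\frac{14J}{\alpha^2}.$$
*With probability at least $1-\alpha$,*
$$\|\bar V_T+F\|\le\varepsilon+C\left[\chi\sqrt{\frac{(B^2+\chi\gamma\bar K)\,u}{N}}+\frac{\chi^2Bu}{N}+\rho_J\sqrt u\right],\tag{8}$$
*where $C$ is an absolute constant.*

We work under $\mathsf P$. There $a=B+\omega(h-F)$ does not depend on $x,y$, and
$$\max\{B,\omega(h)\}\le a\le2B+2\|h\|,\qquad \tfrac12a\le r\le\tfrac32a .$$
Write $\Theta=\int_0^Ta_t\,dt$.

**Lemma 2.** *Let $\varphi$ be antisymmetric with $|\varphi|\le1$, let $0<\theta\le1$, and put $R=\frac32\theta\Theta+u/\theta$. With $\mathsf P$-probability at least $1-6e^{-u}$,*
$$\Big|\sum_{\rm jumps}\varphi+\tfrac12\int_0^T[\![\varphi\,\Delta h_t]\!]\,dt\Big|\le4\tau R .$$

*Proof.* We have $e^z-1-z\le z^2$ for $|z|\le1$, and $r,r^*\le\frac32a$. The exponential supermartingale therefore gives $|M^\psi|\le R$ outside probability $2e^{-u}$, for any antisymmetric $|\psi|\le1$. The same holds for $M_*^\psi$.

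Let $X=\int P(x,dy)\,r\varphi$. Then $\|X\|\le\frac32a$, and $m(X)=-\frac12[\![\varphi\Delta h]\!]$ by antisymmetry. Take $w$ from (1) and put $\psi=-\Delta w/(3\tau a)$. Then $|\psi|\le1$ and $X-m(X)=3\tau\operatorname{div}\psi$. By (5), the quantity to be bounded equals
$$M^\varphi-\tfrac32\tau\,(M^\psi+M_*^\psi).$$
Its modulus is at most $(1+3\tau)R\le4\tau R$. ∎

*Proof of Theorem 3.* Split $h=h^\le+h^>$ into the modes up to $J$ and those above $J$.

*High modes.* The variable
$$Y=\frac1{T\rho_J}\int_0^T\sum_{j>J}|h_j|\,\|e_j\|\,dt$$
is an average of moduli of standard normal variables. Jensen's inequality gives $Ee^{Y^2/4}\le\sqrt2$. Outside probability $\sqrt2e^{-u}$, therefore,
$$\frac1T\int_0^T\|h_t^>\|\,dt\le2\rho_J\sqrt u .\tag{9}$$

*The total rate.* Apply Lemma 2 to $\varphi=\Delta h/a$, whose values are the jumps of $q_t=h_t(s_t)/a_t$. By (1), $\|h\|\le\tau\|Ah\|\le\tau a$, so $|q_t|\le\tau$. Between jumps $\|\dot h\|\le\gamma\bar K$ and $|\dot a|\le2\gamma\bar K$, so $|\dot q|\le3\tau\gamma\bar K/B$. Since $R\ge1$, we obtain
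$$\int_0^T\frac{\langle h_t,Ah_t\rangle}{a_t}\,dt\le\frac{3\tau\gamma\bar KT}{B}+6\tau R .\tag{10}$$
Cauchy–Schwarz gives $\|h^\le\|^2\le(\chi/\tau)\langle h,Ah\rangle$. Also $2\|h^\le\|\le a/2+2\|h^\le\|^2/a$. Inserting both in $a\le2B+2\|h^\le\|+2\|h^>\|$ yields
$$a\le4B+4\|h^>\|+\frac{4\chi}{\tau}\,\frac{\langle h,Ah\rangle}{a}.$$
Integrate, and use (9) and (10) with $\theta=1/(72\chi)$. This choice is allowed because $\chi\ge\frac12$. The term $\Theta/2$ that appears on the right can be absorbed on the left, which leaves
$$\Theta\le\Theta_*:=T\big(8B+16\rho_J\sqrt u+24\chi\gamma\bar K/B\big)+3456\chi^2u .$$

*Low modes.* For each $j\le J$, apply Lemma 2 with $\varphi=\Delta e_j/(2\|e_j\|)$ and the deterministic value $\theta=(u/\Theta_*)^{1/2}\le1$. The jump sum telescopes and has modulus at most one. On $\{\Theta\le\Theta_*\}$ we have $R\le\frac52\sqrt{u\Theta_*}$, so
$$T\lambda_j\,|\langle\bar h_T,e_j\rangle|\le2\|e_j\|(1+4\tau R)\le25\,\tau\|e_j\|\sqrt{u\Theta_*}.$$
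Summing over $j$ and adding (9) gives
$$\|\bar h_T\|\le25\chi\sqrt{u\Theta_*}/T+2\rho_J\sqrt u .$$
Now insert $T=N/2B$, and bound the cross term by
$$\chi\,(u\rho_J\sqrt u/T)^{1/2}\le\tfrac12\big(\chi^2u/T+\rho_J\sqrt u\big).$$
This gives the bracket in (8).

The exceptional events have total $\mathsf P$-probability at most $(6J+6+\sqrt2)e^{-u}\le14Je^{-u}$. By Lemma 1 their $\mathsf Q$-probability is at most $\alpha$. Under $\mathsf Q$ we have $\bar V_T+F=\bar h_T-\zeta$, and (8) follows. ∎

By (7), the surface enters (8) through $B$ and $\|F^*\|_H^2/\gamma$, so there is no Arrhenius factor. The choice $\gamma=B^2/(\chi\bar K)$ balances the two terms under the square root. The geometric constants in (8) are crude, but in the steady state a sharper estimate is available.

**Proposition.** *Under $\mathsf P$, suppose that $\lambda_jN\ge40$ and that $\gamma$ is small enough for $\tau E\,\omega(h)^2\le B^2$. Then*
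$$\big(E\langle\bar h_T,e_j\rangle^2\big)^{1/2}\le\frac{9B}{\sqrt{\lambda_jN}} .$$

*Proof.* The function in (6) is $X=-a\lambda_je_j-\Gamma$, where $\Gamma=\frac12\int P(x,dy)\,\Delta h\,\Delta e_j$. By Cauchy–Schwarz, $m(\Gamma^2)\le\frac12\omega(h)^2\lambda_j$. The solution $w$ of (1) thus obeys
$$\langle w,Aw\rangle^{1/2}\le\sqrt{\lambda_j}\,\big(a+\omega(h)\sqrt{\tau/2}\big).$$
With $\psi=-\Delta w/a$, Eqs. (5) and (6) give
$$T\lambda_j\langle\bar h_T,e_j\rangle=M^{\Delta e_j}-\tfrac12(M^\psi+M^\psi_*)-e_j(s_T)+e_j(s_0).$$
We have $a\ge B$, $Ea\le3B$ and $[\![a\psi^2]\!]=2\langle w,Aw\rangle/a$. By (5), the right side has $L^2$ norm at most $(2\sqrt3+2^{-1/2})\sqrt{\lambda_jN}+2$. Divide by $T\lambda_j=\lambda_jN/2B$. ∎

For comparison, take $Z=\pm B$ and $N$ independent pairs drawn from $m(dx)P(x,dy)$. At $F=0$ the Fisher information for $F_j$ is $2\lambda_jN/B^2$. Every unbiased estimator from these data has standard deviation at least $B/\sqrt{2\lambda_jN}$. The time-averaged bias is within a factor 13 of this limit, in every dimension.

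## II. Results

We apply these bounds to Gaussian hills in two geometries, described below.

**Theorem 4.** *In either geometry, run the linear rule from $V_0=0$ with $b=0$ and any fixed $\gamma$ and $\delta$. For every smooth $F$, $\bar V_T\to-F$ uniformly, almost surely. If $\|F\|_H<\infty$, the error is almost surely $O((\log N)^c/\sqrt N)$, where $c$ depends only on $n$.*

*Proof.* We verify below that (H1) and (H2) hold, together with two properties for large $T$.

(i) Some $J$ has $\rho_J\le1/(4T)$, with $J$ and $\chi$ bounded by a power of $\log T$.

(ii) Some $F^*$ has $\|F^*\|_H^2=O(\sqrt T)$ and $\|F-F^*\|=O((\log T)^{-p})$ for every $p$.

Use (7) and (8) with $\varepsilon_0=1/T$ and $\alpha=T^{-6}$. If $\|F\|_H<\infty$, take $F^*=F$. Then $u$ is bounded by a power of $\log T$, which gives the stated rate. Otherwise (ii) gives $u/N=O((\log T)^{-2p})$ for every $p$, so the right side of (8) tends to zero.

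Apply the Borel–Cantelli lemma along the times $T_i=\sqrt i$. Between these times $\bar V_T$ changes by $O(1/T)$, because $\|V_t\|\le\gamma\bar Kt$. ∎

At a given $N$, the same estimates hold with probability $1-T^{-6}$ whenever $b\le B/\sqrt N$, since this adds only a constant to $S$. Suppose the constrained dynamics forgets its initial state in total variation as $e^{-t/t_c}$, uniformly. Then runs of length $O(t_c\log N)$ suffice. No relation between $\gamma$ and $t_c$ is needed.

### A. Periodic collective variables

Let $\Omega=(\mathbb R/2\pi\mathbb Z)^n$ with uniform $m$, and let the hills be periodized Gaussians of unit height and width $\delta<\pi$. For $n\ge2$ the steps have fixed length $\delta$, as in Ref. [2], and uniformly random direction. For $n=1$ they are uniform in $[-\delta,\delta]$. Two steps have a density, so Doeblin's condition and (H1) hold. The basis consists of sines and cosines, with
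$$\|e_k\|\le\sqrt2,\qquad \kappa_k=(\delta/\sqrt{2\pi})^ne^{-\delta^2|k|^2/2}.$$
This gives (H2).

For (i), keep the modes with $\delta^2|k|^2\le8\log T$. Then $J=O((\log T)^{n/2})$ and $\chi\le2\tau^2J$. For (ii), truncate the Fourier series of $F$ at $\delta^2|k|^2=\log T$.

The condition $\|F\|_H<\infty$ holds for every trigonometric polynomial. It also holds for any square-integrable surface smoothed by a Gaussian of width $\delta/\sqrt2$.

Theorem 2 now yields the filling law. Let $F=\Lambda f$, with $f$ a fixed trigonometric polynomial, and let $b=0$. Any closed well $D\ne\Omega$ lies in $\{g\ge1\}$ for some trigonometric polynomial $g$ of mean zero. Fix $\varepsilon$ and let $\Lambda\to\infty$. By (7),
$$S\le\|F\|_H^2/2\gamma+O(1+T).$$
With probability tending to one, the walker therefore leaves $D$ before the total deposited height $\gamma T$ exceeds $(2+o(1))\|F\|_H\|g\|_*$.

For small $\delta$, $\lambda_k$ is asymptotically proportional to $\delta^2|k|^2$. This threshold is then asymptotic to
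$$2\Lambda\Big(\frac{\sqrt{2\pi}}{\delta}\Big)^n\,\|\nabla f\|_{L^2(m)}\,\big\||\nabla|^{-1}g\big\|_{L^2(m)} .$$
It is linear in the depth and scales as $\delta^{-n}$, as estimated in Ref. [2].

### B. Collective variables in a bounded region

Let $\Omega\subset\mathbb R^n$ be a convex body, with $F$ smooth in a neighbourhood of it. Plain Gaussians fail already on an interval [8], so we normalize them, in the spirit of McGovern and de Pablo [14]. Put $\mathcal G(z)=e^{-|z|^2/2\delta^2}$, $d(x)=\int_\Omega\mathcal G(x-y)\,dy$ and $c_0=\int_\Omega d(x)\,dx$, and take
$$m(dx)=\frac{d(x)\,dx}{c_0},\qquad P(x,dy)=\frac{\mathcal G(x-y)\,dy}{d(x)},\qquad K(z,x)=\frac{c_0\,\mathcal G(z-x)}{d(z)\,d(x)} .$$
Here $K$ includes its constant mode, and all pairs of points are admissible steps.

The hill is the density of $P$ with respect to $m$. It is bounded below, which gives (H1). It is positive definite, and it shares the eigenfunctions of $P$, with $\kappa_j=1-\lambda_j>0$. We order the $\kappa_j$ decreasingly.

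Write $K(z,x)=v(z)v(x)e^{z\cdot x/\delta^2}$, where $v$ is bounded above and below. Truncating the exponential series at degree $p$ gives a kernel of rank at most $(p+1)^n$, with uniform error $O(e^{-p})$. Hence $\kappa_j=O(e^{-j^{1/n}})$.

Next take $p=1+\lceil\log(1/\kappa_j)\rceil$ in the eigenvalue equation. It shows that $e_j/v$ lies within $O(1)$ of a polynomial of degree $p$ whose $L^2$ norm is $O(1)$. On a convex body, Nikolskii's inequality states that $\|Q\|\le C_\Omega\,p^n\|Q\|_{L^2}$ for polynomials $Q$ of degree $p$. Therefore
$$\|e_j\|=O\big((1+\log(1/\kappa_j))^n\big).$$
This proves (H2). Keeping the modes with $\kappa_j>T^{-8}$ gives $J=O((\log T)^n)$, $\chi=O((\log T)^{3n})$ and $\rho_J=O(T^{-2})$, which is (i).

For (ii), extend the product $F(x)d(x)$ to a smooth function of compact support on $\mathbb R^n$, and cut its Fourier transform at $\delta^2|k|^2=\log T$. The uniform error is smaller than any power of $1/\log T$. The squared norm of the result in the reproducing kernel space of $\mathcal G$ is $O(\sqrt T)$. Dividing by $d$ maps this space boundedly into that of $K$, whose squared norm is $\sum_jg_j^2/\kappa_j\ge\|g\|_H^2$. Subtracting the mean gives $F^*$.

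## III. Discussion

The results rest on one balance. At each point, the net inflow of walkers is linear in the error, and it cancels the change of Gaussian weight caused by deposition. Noise in the forces alters at most the symmetric part of the rates, which does not enter this balance. This is the exact form of the self-healing anticipated in Ref. [2].

The Gaussian stationary law has close precedents: Ref. [3] for a diffusion, and Horváth, Tóth and Vető [9] for a nearest-neighbour lattice walk with on-site deposition. Linear acceptance is due to Kennedy and Kuti [10], and positive-part rates with noisy gradients are used in piecewise deterministic samplers [11]. What is added here is an exact scheme for finite steps and noisy forces, together with the passage from its stationary law to finite-time bounds for a run started with no bias.

Compared with Refs. [3–6], Theorem 4 needs no exact forces, no Fourier truncation of the hills, and no assumption that $F$ lies in their span. Compared with Refs. [7,8], it needs neither vanishing hills nor instantaneous equilibrium of the walker.

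There are three limitations. First, the theorems concern the coarse-grained scheme with constrained force estimates. They do not cover hills added directly to a molecular dynamics trajectory, which can be biased [5]. Second, the finite-time bounds are proved for the linear rule, whose walker accepts many uphill steps. For the downhill rule we have the stationary law and convergence from a random initial bias. Third, when $\|F\|_H=\infty$ the rate that we prove at fixed hill width is slow, and narrower hills should be used for surfaces with fine structure.

## References

1. T. Huber, A. E. Torda and W. F. van Gunsteren, J. Comput.-Aided Mol. Des. **8**, 695 (1994); F. Wang and D. P. Landau, Phys. Rev. Lett. **86**, 2050 (2001).
2. A. Laio and M. Parrinello, Proc. Natl. Acad. Sci. USA **99**, 12562 (2002).
3. G. Bussi, A. Laio and M. Parrinello, Phys. Rev. Lett. **96**, 090601 (2006).
4. M. Benaïm and C.-E. Gauthier, *Self-repelling diffusions on a Riemannian manifold*, arXiv:1505.05664.
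5. B. Jourdain, T. Lelièvre and P.-A. Zitt, Ann. Appl. Probab. **31**, 2441 (2021).
6. M. Benaïm, I. Ciotir and C.-E. Gauthier, *Self-repelling diffusions via an infinite dimensional approach*, arXiv:1408.6397.
7. A. Barducci, G. Bussi and M. Parrinello, Phys. Rev. Lett. **100**, 020603 (2008); J. F. Dama, M. Parrinello and G. A. Voth, Phys. Rev. Lett. **112**, 240602 (2014).
8. A. Badanin and O. Rogacheva, arXiv:2609.01934 and arXiv:2611.36619 (2026).
9. I. Horváth, B. Tóth and B. Vető, *Diffusive limits for "true" (or myopic) self-avoiding random walks and self-repellent Brownian polymers in $d\ge3$*, arXiv:1009.0401.
10. A. D. Kennedy and J. Kuti, Phys. Rev. Lett. **54**, 2473 (1985).
11. J. Bierkens, P. Fearnhead and G. Roberts, Ann. Statist. **47**, 1288 (2019).
12. T. J. Lyons and W. A. Zheng, Astérisque **157–158**, 249 (1988); see also C. Kipnis and S. R. S. Varadhan, Commun. Math. Phys. **104**, 1 (1986).
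13. A. W. van der Vaart and J. H. van Zanten, Ann. Statist. **36**, 1435 (2008).
14. M. McGovern and J. de Pablo, J. Chem. Phys. **139**, 084102 (2013).
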